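\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The $U(n)$-invariant K\"ahler-Ricci flow on $\C^n$]{A short proof of longtime existence and convergence of the $U(n)$-invariant K\"ahler-Ricci flow on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau, Li and Tam showed that every complete $U(n)$-invariant K\"ahler metric on $\C^n$ with non-negative, possibly unbounded, bisectional curvature evolves for all time under the K\"ahler-Ricci flow, and becomes Euclidean after rescaling. We give a short proof of their theorem. Its core is a maximum principle in one space variable, applied twice, which treats all volume growths at once and gives the bound $0\le \Ric\le (K+1/t)g$ on $\C^n\times(0,\infty)$.
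\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be a smooth K\"ahler metric on $\C^n$. We consider the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\p g_{i\bar j}}{\p t}=-R_{i\bar j},\qquad g(0)=g_0 .
\end{equation}
Our purpose is to give a simpler proof of the following theorem of Chau-Li-Tam \cite[Theorem 1.1]{CLT}. The terminology is explained in Definition \ref{def}.

\begin{thm}\label{main}
Suppose that $g_0$ is complete, $U(n)$-invariant and of non-negative bisectional curvature. Then:
\begin{enumerate}
\item[(i)] \eqref{krf} has a $U(n)$-invariant longtime solution $g(t)$, equivalent to $g_0$, whose bisectional curvature is non-negative and bounded;
\item[(ii)] rescaled at the origin, $g(t)$ converges to the Euclidean metric $g_e$;
\item[(iii)] any solution of \eqref{krf} which is equivalent to $g_0$ coincides with $g(t)$.
\end{enumerate}
\end{thm}

The three parts are Theorems \ref{t-exist}, \ref{t-conv} and \ref{t-unique} below. No curvature bound is imposed on $g_0$, and in (iii) neither symmetry nor a curvature bound is imposed on the competing solution.

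\begin{defn}\label{def}
A \emph{solution} on $[0,T)$ is a family of K\"ahler metrics which is continuous on $\C^n\times[0,T)$, smooth for $t>0$, and satisfies \eqref{krf}. It is a \emph{longtime solution} if $T=\infty$. It is \emph{equivalent to $g_0$} if each $T'<T$ admits a constant $c$ with $c^{-1}g_0\le g(t)\le cg_0$ on $\C^n\times[0,T']$. Its curvature is \emph{bounded} if it is uniformly bounded on $\C^n\times I$ for each compact $I\subset(0,T)$. \emph{Convergence after rescaling at the origin} means smooth convergence of $g(t)/g_{1\bar1}(0,t)$ on compact sets as $t\to\infty$.
\end{defn}

The metrics in the theorem were described by Wu-Zheng \cite{WZ}, who found examples with unbounded curvature. The proof in \cite{CLT} starts from the short time solution of \cite{CLT1}, whose bisectional curvature is non-negative by Yang-Zheng \cite{YZ}. It then separates three cases according to the behavior of $g_0$ at infinity. Two are handled by constructing comparison metrics. The third, that of cigars, uses the Green's function estimates of Ni-Tam \cite{NT} and the average curvature decay from \cite{WZ}. Convergence is obtained from these estimates and Cao's Li-Yau-Hamilton inequality \cite{Cao1}. For related later work without symmetry, see \cite{CLT2} on existence times and \cite{LT} on non-collapsed metrics. The recent preprint \cite{O} on Yau's uniformization conjecture constructs, by a much longer argument, a longtime flow under strictly positive bisectional curvature.

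Our proof has no cases, and it replaces all of the estimates just mentioned by the following two:
\begin{equation}\label{est}
\frac{e^{-Kt}}{(1+\sqrt{Kt})^{2}}\,g_0\le g(t)\le g_0,
\qquad
0\le \Ric(g(t))\le\Big(K+\frac1t\Big)g(t).
\end{equation}
The constant $K$ is determined by the restriction of $g_0$ to a compact set. The estimates therefore survive approximation of $g_0$ by metrics of bounded curvature, and they give short time and longtime existence together. They also bound the curvature on all of $\C^n\times[1,\infty)$, which makes convergence easy. We quote only the curvature formulas for $U(n)$-invariant metrics and two standard facts: Shi's short time theorem for bounded curvature, and interior derivative estimates for the flow. The extensions in \cite{CLT} to metrics without a sign on the curvature are not considered here.

To prove \eqref{est} we take the moment map $x$ of the circle action as the space variable. This is a classical device for metrics with Calabi symmetry; see \cite{HS}. The point is that $q=-\p_x\log\det g$ then satisfies a linear parabolic equation with no zeroth order term, and that $q$ is initially bounded even if the curvature is not. The function $q$ is constant on Cao's steady solitons \cite{Cao2}, so the resulting bound $q\le K$ may be read as a comparison with a soliton. The term $1/t$ comes from an inequality of Aronson-B\'enilan type \cite{AB}.

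The paper is arranged as follows. Uniqueness is proved in \S2, the estimates \eqref{est} and longtime existence in \S3, and convergence in \S4. The appendix fixes the notation for $U(n)$-invariant metrics and records their elementary properties.

\section{Uniqueness}

We follow the argument of Fan \cite{F} and \cite[\S2]{CLT}. On $\C^n$ it shortens, because the K\"ahler potential of $g_0$ is itself a barrier.

\begin{thm}\label{t-unique}
Let $g_0$ be a $U(n)$-invariant K\"ahler metric on $\C^n$. If $g_1,g_2$ solve \eqref{krf} and $c^{-1}g_0\le g_1,g_2\le cg_0$ on $\C^n\times[0,T]$, then $g_1=g_2$ there.
\end{thm}

\begin{proof}
Let $P\ge0$ be the radial potential of $g_0$; it tends to infinity with $|z|$ (see the appendix). The function
\[
w(z,t)=\int_0^t\log\frac{\det g_1(z,\tau)}{\det g_2(z,\tau)}\,d\tau
\]
is bounded and continuous. Integrating \eqref{krf} over $[\delta,t]$ and letting $\delta\to0$ gives $w_{i\bar j}=(g_1-g_2)_{i\bar j}$ as distributions. By elliptic regularity, $w(\cdot,t)$ is smooth for $t>0$.

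Let $\e>0$. If $w-\e(P+(nc+1)t)$ is positive somewhere, it attains its maximum at a point with $t>0$. At that point $g_1-g_2\le\e g_0\le c\e g_2$, and so
\[
(nc+1)\e\le w_t=\log\frac{\det g_1}{\det g_2}\le n\log(1+c\e)\le nc\e,
\]
which is absurd. Letting $\e\to0$ gives $w\le0$. By symmetry $w=0$, and hence $g_1=g_2$.
\end{proof}

\section{Long time existence}

We use the notation of the appendix. Thus $r=|z|^2$, a $U(n)$-invariant metric $g$ has radial and tangential eigenvalues $h$ and $f$ with respect to $g_e$, and
\[
s=\log r,\quad x=rf,\quad \psi=rh=\frac{dx}{ds},\quad L=\log\det g,\quad q=-L_x .
\]
We regard $\psi$ and $q$ as functions of $x$. For $g_0$ as in Theorem \ref{main}, denote them by $\psi_0$ and $q_0$, and put
\begin{equation}\label{K}
K=\max\Big\{\max_{0\le x\le1}q_0(x),\ \frac{n}{\psi_0(1)}\Big\}.
\end{equation}
By Lemma \ref{l-app}, $\psi_0$ is non-decreasing and $q_0\le n/\psi_0$. Hence $q_0\le K$ everywhere.

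\begin{thm}\label{t-exist}
For $g_0$ as in Theorem \ref{main}, there is a $U(n)$-invariant longtime solution of \eqref{krf} with non-negative bisectional curvature which satisfies \eqref{est}. In particular it is complete, equivalent to $g_0$, and $|\Rm|\le c_n(K+1/t)$ with $c_n$ depending only on $n$.
\end{thm}

The two standard facts that we need are the following.

\begin{lem}[Shi \cite{Shi1}, {\cite[\S5]{Shi2}}]\label{l-shi}
Let $g_0$ be a complete K\"ahler metric with non-negative bisectional curvature and $|\Rm|\le k_0$. For some $T=T(n,k_0)>0$, \eqref{krf} has a solution on $[0,T]$, smooth up to $t=0$, with uniformly bounded curvature and non-negative bisectional curvature.
\end{lem}

\begin{lem}[Sherman-Weinkove {\cite[Corollary 1.2]{SW}}]\label{l-sw}
Let $g(t)$ be a smooth K\"ahler-Ricci flow with $N^{-1}g_e\le g(t)\le Ng_e$ on $U\times[0,T]$, where $U\subset\C^n$ is open. For compact $E\subset U$ and $0<\delta\le t\le T$, the $C^l(E)$ norm of $g(t)$ is bounded in terms of $n,l,N,E,U,\delta,T$.
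\end{lem}

We also use a maximum principle on the half line.

\begin{lem}\label{l-mp}
On $[0,\infty)\times[0,T]$, let $\alpha\ge0$ vanish at $x=0$, let $0\le\beta\le n+1$, and let $u$ be smooth and bounded above. If $u(\cdot,0)\le0$ and $u_t\le\alpha u_{xx}+\beta u_x$ wherever $u>0$, then $u\le0$.
\end{lem}

\begin{proof}
Otherwise, for small $\e>0$, the function $u-\e(x+(n+2)t)$ attains a positive maximum at a point with $t>0$. Whether $x>0$ or $x=0$ there, we have $u>0$, $u_x\le\e$ and $\alpha u_{xx}\le0$. Then $(n+2)\e\le u_t\le(n+1)\e$, a contradiction.
\end{proof}

The main step is the following a priori estimate.

\begin{prop}\label{p-est}
Let $g(t)$ be a complete $U(n)$-invariant solution of \eqref{krf}, smooth on $\C^n\times[0,T]$, with uniformly bounded non-negative bisectional curvature. Then \eqref{est} holds for $0<t\le T$, with $K$ given by \eqref{K}.
\end{prop}

\begin{proof}
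Since $\Ric\ge0$, we have $g(t)\le g_0$. By Lemma \ref{l-app}, at each time $\psi$ is concave on $[0,\infty)$ and
\begin{equation}\label{basic}
0\le\psi_x\le\psi/x\le1,\qquad 0\le q\le n/\psi .
\end{equation}

\medskip
STEP 1: \emph{Evolution equations.} The flow is $\p_tg_{i\bar j}=L_{i\bar j}$, and its radial component is $\p_th=(rL_r)_r$. Since $x_r=h$, integration in $r$ gives
\begin{equation}\label{xt}
\p_tx\big|_{r}=rL_r=-\psi q .
\end{equation}
Now take $(x,t)\in[0,\infty)\times[0,T]$ as independent variables, so that $t$-derivatives are taken at fixed $x$. For $x>0$, \eqref{xt} becomes
\begin{equation}\label{st}
s_x=1/\psi,\qquad s_t=q .
\end{equation}
Put $p=\psi q_x$. The identity $s_{xt}=s_{tx}$ says that $\psi_t=-\psi p$. As $L=\log\psi+(n-1)\log x-ns$, it follows that $L_t=-p-nq$. Differentiating in $x$, we get
\begin{equation}\label{qt}
q_t=p_x+nq_x=\psi q_{xx}+(n+\psi_x)q_x .
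\end{equation}
Then $p_t=\psi_tq_x+\psi q_{xt}=-p^2+\psi p_{xx}+n\psi q_{xx}$, that is,
\begin{equation}\label{pt}
p_t=\psi p_{xx}+np_x-n\psi_xq_x-p^2 .
\end{equation}
The functions $\psi,q,p$ are smooth up to $x=0$, so \eqref{qt} and \eqref{pt} hold there too.

\medskip
STEP 2: \emph{The curvature bound.} By \eqref{ricci}, the radial and tangential eigenvalues of $\Ric$ with respect to $g$ are
\[
\lambda=p+\psi_xq,\qquad \mu=(\psi/x)\,q .
\]
The function $q$ is bounded, since it is continuous and $q\le n/\psi(1,t)$ for $x\ge1$. By \eqref{qt} and \eqref{basic}, Lemma \ref{l-mp} applies to $q-K$ and gives
\begin{equation}\label{qK}
0\le q\le K .
\end{equation}
Next, $u=tp-1$ is bounded above because $p\le\lambda$. By \eqref{pt},
\[
u_t=\psi u_{xx}+nu_x-nt\psi_xq_x-pu .
\]
Where $u>0$ we have $p>0$, hence $q_x>0$, and the last two terms are non-positive. Lemma \ref{l-mp} gives $p\le1/t$. Therefore $\lambda\le K+1/t$ and $\mu\le K$.

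\medskip
STEP 3: \emph{The lower bound for the metric.} By \eqref{st} and \eqref{qK},
\[
0\le s(x,t)-s(x,0)\le Kt .
\]
Let $x>0$ and $0<\theta<1$. Since $\psi$ is non-decreasing in $x$,
\begin{align*}
\frac{(1-\theta)x}{\psi(x,t)}&\le s(x,t)-s(\theta x,t)\\
&\le Kt+s(x,0)-s(\theta x,0)\le Kt+\frac{(1-\theta)x}{\psi_0(\theta x)} .
\end{align*}
Concavity gives $\psi_0(\theta x)\ge\theta\psi_0(x)$, and $\psi_0(x)\le x$. Choosing $\theta=1/(1+\sqrt{Kt})$, we obtain
\begin{equation}\label{psi}
\frac{\psi_0(x)}{\psi(x,t)}\le\frac{Kt}{1-\theta}+\frac1\theta=(1+\sqrt{Kt})^2 .
\end{equation}
Finally fix $r>0$, and let $x(t)=rf(r,t)$. By \eqref{xt} and \eqref{qK}, $x'\ge-Kx$, so $x(t)\ge e^{-Kt}x(0)$. This says that $f(r,t)\ge e^{-Kt}f(r,0)$. By \eqref{psi} and the monotonicity and concavity of $\psi_0$,
\[
(1+\sqrt{Kt})^2\,rh(r,t)\ge\psi_0(x(t))\ge e^{-Kt}\psi_0(x(0))=e^{-Kt}\,rh(r,0).
\]
Both eigenvalues of $g(t)$ thus satisfy the lower bound in \eqref{est}.
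\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exist}]
Suppose first that $g_0$ has bounded curvature. The solution in Lemma \ref{l-shi} is equivalent to $g_0$, because its curvature is uniformly bounded. By Theorem \ref{t-unique} it agrees with its pullbacks under $U(n)$, so it is $U(n)$-invariant. Let $T^*>0$ be the supremum of the times $T$ for which a solution as in Proposition \ref{p-est} exists. By uniqueness, these solutions define a single one on $[0,T^*)$. The proposition and Lemma \ref{l-app} give $|\Rm|\le c_n(K+1/t)$. If $T^*$ were finite, Lemma \ref{l-shi}, applied at a time close to $T^*$, would extend the solution past $T^*$. So $T^*=\infty$.

For general $g_0$ we truncate the curvature. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$ define $\psi_k$ by
\[
\psi_k''(x)=\chi(x/k)\,\psi_0''(x),\qquad\psi_k(0)=0,\quad\psi_k'(0)=1 .
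\]
Then $\psi_k$ is concave, $0\le\psi_0'\le\psi_k'\le1$, and $\psi_k=\psi_0$ on $[0,k]$. Let $x(s)$ be the solution of $dx/ds=\psi_k(x)$ which agrees with that of $g_0$ as long as $x\le k$. It exists for all $s$, since $0<\psi_k(x)\le x$. Setting $f=x/r$ defines a $U(n)$-invariant K\"ahler metric $g_k$, which equals $g_0$ on the ball $\{x\le k\}$. These balls exhaust $\C^n$. By Lemma \ref{l-app}, $g_k$ is complete with bounded non-negative bisectional curvature. By \eqref{K}, it has the same constant $K$ as $g_0$.

The first part of the proof gives longtime solutions $g_k(t)$ which satisfy \eqref{est} with $g_k$ in place of $g_0$. By Lemma \ref{l-sw} and the flow equation, all their derivatives are bounded on compact subsets of $\C^n\times(0,\infty)$, uniformly in $k$. A subsequence therefore converges smoothly on these sets to a $U(n)$-invariant flow $g(t)$, which has non-negative bisectional curvature and satisfies \eqref{est}. The first estimate in \eqref{est} shows that $g(t)$ is complete and equivalent to $g_0$, and that $g(t)\to g_0$ uniformly as $t\to0$. The second, with Lemma \ref{l-app}, gives the bound on $|\Rm|$.
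\end{proof}

\section{Convergence}

In this section the independent variables are again $r$ and $t$.

\begin{thm}\label{t-conv}
Let $g(t)$ be the solution in Theorem \ref{t-exist}, and let $a(t)=h(0,t)=f(0,t)$. Then $g(t)/a(t)\to g_e$ smoothly on compact sets as $t\to\infty$.
\end{thm}

\begin{proof}
Fix $r>0$ and put
\[
D(t)=L(0,t)-L(r,t)=\log\frac{a(t)}{h(r,t)}+(n-1)\log\frac{a(t)}{f(r,t)} .
\]
By Lemma \ref{l-app}, $h$ and $f$ are non-increasing in $r$. Hence both terms on the right are non-negative, and
\begin{equation}\label{pinch}
e^{-D(t)}g_e\le g(t)/a(t)\le g_e\qquad\text{on }\{|z|^2\le r\}.
\end{equation}

The flow equation gives $f_t=L_r$. So the potential $P(r,t)=\int_0^rf\ge0$ satisfies $P_t=-D$, and
\[
\int_1^\infty D(t)\,dt\le P(r,1)<\infty .
\]
On the other hand, $-L_t$ is the trace of $\Ric$, so $|D'|\le n(K+1)$ for $t\ge1$ by \eqref{est}. A non-negative integrable Lipschitz function tends to zero; explicitly,
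\[
D(t)^2\le2n(K+1)\int_t^\infty D(\tau)\,d\tau\longrightarrow0 .
\]
By \eqref{pinch}, $g(t)/a(t)\to g_e$ uniformly on compact sets.

To control derivatives we rescale parabolically, as in \cite[\S4]{CLT}. Note that $a(\tau)\le a(0)$. For $\tau\ge1+a(0)$, the metrics
\[
\widetilde g_\tau(t)=a(\tau)^{-1}g\big(\tau+a(\tau)(t-1)\big),\qquad0\le t\le1,
\]
form a K\"ahler-Ricci flow. The Ricci bound in \eqref{est} gives
\[
g(\tau)/a(\tau)\le\widetilde g_\tau(t)\le e^{(K+1)a(0)}\,g(\tau)/a(\tau).
\]
On each ball these flows are thus equivalent to $g_e$, uniformly in $\tau$. By Lemma \ref{l-sw}, $\widetilde g_\tau(1)=g(\tau)/a(\tau)$ is bounded in every $C^l$ norm on compact sets. Hence the convergence is smooth.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix
\section{}

The facts below are due to Wu-Zheng \cite{WZ}. We rewrite them in the variable $x$; the function $\xi$ of \cite{WZ,CLT} is $1-\psi_x$.

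Let $r=|z|^2$ and $s=\log r$. The complex Hessian of a function $u(r)$ has the eigenvalue $(ru_r)_r$ on the line $\C z$, and the eigenvalue $u_r$ on its orthogonal complement. A $U(n)$-invariant K\"ahler metric has the form $g_{i\bar j}=P_{i\bar j}$, where $P(r)$ is smooth on $[0,\infty)$ and $P(0)=0$. Its eigenvalues are therefore $h=(rf)_r$ and $f=P_r$. Put $x=rf$ and $\psi=rh$. Since $x_r=h>0$, we may use $x$ as a smooth coordinate, also at $r=0$. Then
\[
\frac{dx}{ds}=\psi,\qquad\psi(0)=0,\qquad\psi_x(0)=1 .
\]
As $P_s=x$ is positive and increasing, $P\to\infty$ when $r\to\infty$. The length of a radial ray is a constant multiple of $\int\sqrt\psi\,ds$, so $g$ is complete exactly when this integral diverges.

We have $L=\log\det g=\log\psi+(n-1)\log x-ns$. Hence $q=-L_x$ satisfies
\begin{equation}\label{q}
\psi q=-rL_r=n-\psi_x-(n-1)\psi/x .
\end{equation}
Since $R_{i\bar j}=-L_{i\bar j}$, the radial and tangential eigenvalues of $\Ric$ with respect to $g$ are
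\begin{equation}\label{ricci}
\lambda=(\psi q)_x,\qquad\mu=\psi q/x .
\end{equation}

Take a unitary frame whose first vector is radial, and let $i\ne j$ be at least $2$. Up to the K\"ahler symmetries, the only curvature components that can be non-zero are \cite{WZ}
\begin{gather*}
A=R_{1\bar11\bar1}=-\frac1h\Big(\frac{rh_r}{h}\Big)_r=-\psi_{xx},\\
B=R_{1\bar1i\bar i}=\frac{f_r}{f^2}-\frac{h_r}{hf}=\frac{\psi-x\psi_x}{x^2},\\
C=R_{i\bar ii\bar i}=2R_{i\bar ij\bar j}=-\frac{2f_r}{f^2}=\frac{2(x-\psi)}{x^2}.
\end{gather*}
By Taylor's formula, $B$ and $C$ are weighted averages of $A$:
\begin{equation}\label{BC}
B(x)=\int_0^1\theta A(\theta x)\,d\theta,\qquad C(x)=2\int_0^1(1-\theta)A(\theta x)\,d\theta .
\end{equation}
For vectors $X=(X_1,X')$ and $Y=(Y_1,Y')$ in this frame,
\begin{equation}\label{bisec}
\begin{split}
R(X,\bar X,Y,\bar Y)={}&A|X_1Y_1|^2+B|X_1Y'+Y_1X'|^2\\
&+\tfrac12C\big(|X'|^2|Y'|^2+|\langle X',Y'\rangle|^2\big).
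\end{split}
\end{equation}

\begin{lem}\label{l-app}
A $U(n)$-invariant K\"ahler metric is complete with non-negative bisectional curvature if and only if $\psi$ is concave and non-decreasing. In that case:
\begin{enumerate}
\item[(a)] $x$ ranges over $[0,\infty)$, $\ 0\le\psi_x\le\psi/x\le1$, and $0\le q\le n/\psi$;
\item[(b)] $h$ and $f$ are non-increasing in $r$;
\item[(c)] $\sup|\Rm|\le c_n\sup|\psi_{xx}|\le c_n\sup\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{BC} and \eqref{bisec}, the bisectional curvature is non-negative exactly when $A\ge0$, that is, when $\psi$ is concave. Assume this. Then $(\log\psi)_s=\psi_x$ is non-increasing. If it is negative somewhere, $\psi$ decays exponentially in $s$ and $g$ is incomplete. If it is nowhere negative, then $\int\sqrt\psi\,ds$ and $\int\psi\,ds$ both diverge, so $g$ is complete and $x\to\infty$.

The inequalities in (a) follow from concavity, the values $\psi(0)=0$ and $\psi_x(0)=1$, and \eqref{q}. For (b), note that $rh_r/h=\psi_x-1$ and $rf_r/f=\psi/x-1$. Finally, (c) follows from \eqref{BC} and $0\le A\le A+(n-1)B=\lambda$.
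\end{proof}

\end{document}
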